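# Bottom friction and pattern selection in weakly damped Faraday waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic coefficients of the standing wave amplitude equation for Faraday waves are derived in closed form for a layer of finite depth $d$, in the limit of small viscosity. The result holds for any depth, surface tension and angle between waves, except at exact triad resonance. Dissipation in this limit occurs in the Stokes layer at the bottom, whose nonlinear dynamics is retained. The predictions differ qualitatively from those for a semi-infinite fluid, in which gravity waves form stripes. Stripes of gravity waves with wavenumber $k_0$ bifurcate subcritically if $k_0d>0.548$, and are unstable to a perpendicular wave otherwise. For $k_0d\ll1$, the Lyapunov function is minimized over all numbers, directions and amplitudes of the waves. Its minimum is attained, to relative order $(k_0d)^2$, by a regular quasipattern of about $1.16/(k_0d)$ waves.

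## 1. Introduction

This paper carries the weakly nonlinear theory of Chen & Viñals (1997, 1999) over to a layer of finite depth, and solves it explicitly for small viscosity. Those authors derived a gradient amplitude equation from the Navier–Stokes equations for a semi-infinite fluid, evaluated its coefficients by computer algebra, and compared the Lyapunov function of regular patterns. They found stripes for gravity waves, squares for weakly damped capillary waves, and higher symmetries in between. The experiments of Westra, Binks & van de Water (2003) agree well with that theory.

A semi-infinite fluid does not, however, describe the weak damping limit of a given layer. Dissipation in the bulk is proportional to the viscosity $\nu$, whereas dissipation at a no-slip bottom is proportional to $\nu^{1/2}$. At any fixed depth the bottom therefore dominates as $\nu\to0$.

Finite depth has been considered before. Miles (1993) included it, together with cubic forcing, in a potential flow theory of square patterns with added damping. Skeldon & Guidoboni (2007) formulated the full viscous problem, whose coefficients are computed numerically for each set of parameters (see also Skeldon & Rucklidge 2015). Mancebo & Vega (2004, 2006) treated one-dimensional waves, and showed that the cubic coefficient is very sensitive to small shifts of the wavenumber. To our knowledge, no closed form is available for the coupling between oblique waves when bottom friction dominates, and the patterns selected in that limit have not been determined.

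We obtain the coefficients from an energy balance, in the spirit of Milner (1991) and Miles (1993). Zhang & Viñals (1997) questioned such balances because they omit the rotational flow. Here the balance is exact, the rotational flow at the bottom is computed, and the wavenumber shift identified by Mancebo & Vega is included.

Two consequences follow. First, bottom friction can make the onset subcritical. Second, shallow layers select quasipatterns of arbitrarily high order. It is known that a large self-coupling favours many waves (Zhang & Viñals 1997; Rucklidge & Silber 2009). We determine their number, and show that no irregular pattern does better at leading order by means of a linear programming bound of the type introduced by Yudin (1993) and developed by Cohn & Kumar (2007).

## 2. Governing equations and linear stability

A laterally unbounded layer of density $\rho$ and surface tension $\sigma$ is vibrated vertically at angular frequency $2\omega_0$. The units of time and length are $1/\omega_0$ and $1/k_0$, where $\omega_0^2=(gk_0+\sigma k_0^3/\rho)\tanh k_0d$. We define

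$$
h=k_0d,\quad T=\tanh h,\quad n=\frac{2h}{\sinh 2h},\quad S=\frac{\sigma k_0^2}{\rho g+\sigma k_0^2},\quad \delta=k_0\Big(\frac{\nu}{\omega_0}\Big)^{1/2}.
$$

Gravity waves correspond to $S=0$, and the damping parameter of Chen & Viñals is $\gamma=2\delta^2$. In the frame of the container, for $-h<z<\zeta(\mathbf x,t)$,

$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\delta^2\nabla^2\mathbf u-\Big(\frac{1-S}{T}+f\sin(2t+\vartheta)\Big)\hat{\mathbf e}_z,\qquad\nabla\cdot\mathbf u=0. \tag{2.1}
$$

The velocity vanishes at $z=-h$. The free surface moves with the fluid, is free of tangential stress, and has tension $S/T$.

Multiplying (2.1) by $\mathbf u$ shows that every time-periodic solution satisfies

$$
f\,\langle\zeta^2\cos(2t+\vartheta)\rangle=\mathcal D, \tag{2.2}
$$

where $\mathcal D$ is the mean viscous dissipation per unit area. Angle brackets denote the average over $\mathbf x$ and $t$.

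For fixed $h$ and small $\delta$ the first instability is subharmonic (Müller *et al.* 1997; Mancebo & Vega 2002). We choose the phase $\vartheta$ so that the fundamental harmonic of the neutral mode is $\cos t$. With the classical Stokes layer correction to the dispersion relation, the neutral curve is

$$
\frac{1-S+Sk^2}{T}\,k\tanh kh-1-\frac{(1-i)\sqrt2\,\delta k}{\sinh 2kh}+O(\delta^2)=\frac i2fe^{i\vartheta}k\tanh kh. \tag{2.3}
$$

At the minimum of $f$ over $k$, the real part of the left side is $O(\delta^2)$. Hence

$$
k_c=1+O(\delta),\qquad \vartheta=O(\delta),\qquad f_0=\frac{\sqrt2\,\delta}{\sinh^2h}\,\big(1+O(\delta)\big). \tag{2.4}
$$

## 3. Standing wave amplitude equation

Near threshold $\zeta\simeq\psi(\mathbf x)\cos t$, with $\psi=\sqrt2\sum_ma_m\cos(\mathbf k_m\cdot\mathbf x)$. On a suitable slow time $t_s$, the amplitude equation has the form found by Chen & Viñals,

$$
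\frac{da_m}{dt_s}=a_m\Big(\epsilon-b_0a_m^2-\sum_{l\ne m}b(\theta_{ml})a_l^2\Big), \tag{3.1}
$$

where $\epsilon=(f-f_0)/f_0$ and $\theta_{ml}\in(0,\pi/2]$ is the angle between the two waves. Its steady solutions with one wave, and with two waves of equal amplitude $a$, satisfy

$$
\epsilon=b_0a^2,\qquad \epsilon=\big(b_0+b(\theta)\big)a^2. \tag{3.2}
$$

It is thus enough to find the coefficient $f_2$ in $f=f_0+f_2a^2+\cdots$ along these two branches.

The neutral curve is stationary at $k_c$, so $f_2$ is unchanged if we let $k=k_c+\kappa a^2$. We choose $\kappa$ so that the fundamental harmonic of the pattern remains exactly $\psi\cos t$, with $\vartheta$ fixed. This avoids the phase shift of order $a^2/\delta$ that nonlinear detuning would otherwise produce.

We next establish the form of the expansion in $a$ as $\delta\to0$. At each order there is a core flow, a bottom layer with velocity $O(1)$, and a surface layer with velocity $O(\delta)$ and strain rate $O(1)$. The bottom layer therefore dissipates $O(\delta)$ and the rest of the fluid $O(\delta^2)$. The layers change the oscillatory core flow by $O(\delta)$, and so does the drive $f_0$.

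At first order the core flow is the inviscid standing wave. At second order the core vorticity is unforced, because it vanishes at first order. The oscillatory flow is then potential, and equals the inviscid solution up to $O(\delta)$ unless a triad is resonant.

There is also a steady Stokes flow $\mathbf u_s$ at second order. It is driven by a slip velocity at the bottom and a shear at the surface, both bounded as $\delta\to0$ (Longuet-Higgins 1953; Nicolás & Vega 2003). Hence $\mathbf u_s=O(1)$, and its pressure, which is $O(\delta^2)$, does not deform the surface at leading order.

At third order only the wavevectors $\pm\mathbf k_m$ contribute to (2.2). Up to $O(\delta)$, the forcing consists of the inviscid terms, terms linear in $\mathbf u_s$, and the drive $f_2\sin2t$. The inviscid wave is even under time reversal ($t\to-t$, $\mathbf u\to-\mathbf u$), while $\mathbf u_s$ and the drive are odd. The $\cos t$ and $\sin t$ components of the surface condition determine $\kappa$ and $f_2$ with divisors of order one, and the third harmonic is not resonant. It follows that the even part of the solution, including $\kappa$, has its inviscid value up to $O(\delta)$, and that the odd part is bounded.

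The odd part drops out of (2.2) at order $a^4$. On the left this is because $\langle\cos t\,\sin jt\,\cos2t\rangle=0$. On the right, it adds to the flow above the Stokes layer a velocity in quadrature with the first order one, and the two dissipate independently. Therefore $f_2/f_0$ is given, with error $O(\delta)$, by evaluating (2.2) on the inviscid wave and its nonlinear bottom layer.

All the quartic averages can be written in a single notation. Two wavevectors of $\psi$ with sum of length $K$ have scalar product $c=K^2/2-1$. Let $\psi_2$ denote the corresponding Fourier component of $\psi^2$, with summation over components understood. Let $[F]$ be the sum of $F(K)$ times the squared Fourier coefficients of $\psi^2$. Then $\langle\psi^2\rangle=\sum a_m^2$ and

$$
[F]=\Big(F(0)+\tfrac12F(2)\Big)\sum_ma_m^4+\sum_{m\ne l}\Big(F(0)+F(K_+)+F(K_-)\Big)a_m^2a_l^2, \tag{3.3}
$$

with $K_+=2\cos(\theta_{ml}/2)$ and $K_-=2\sin(\theta_{ml}/2)$. For example,

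$$
\langle\psi_2|\nabla\psi|^2\rangle=[-c],\qquad \langle\psi\nabla\psi\cdot\nabla\psi_2\rangle=[K^2/2],\qquad \langle|\nabla\psi|^4\rangle=[c^2].
$$

We write the inviscid wave and its velocity potential as

$$
\zeta=X\psi+Y\psi_2,\qquad \phi=A\psi\frac{\cosh k(z+h)}{\cosh kh}+B\psi_2\frac{\cosh K(z+h)}{\cosh Kh}, \tag{3.4}
$$

and set $\tau=K\tanh Kh$ and $\lambda(K)=(1-S+SK^2)/T$. The kinematic condition $\partial_t\zeta=-\nabla\cdot\int_{-h}^\zeta\nabla\phi\,dz$ gives

$$
\dot Y=\tau B+\tfrac12K^2XA,\qquad \langle\psi^2\rangle(\dot X-Ak\tanh kh)=\big[\tfrac12K^2XB-cA\big(Y+\tfrac12TX^2\big)\big]. \tag{3.5}
$$

To fourth order the kinetic energy is

$$
\tfrac12\langle\psi^2\rangle A^2k\tanh kh+\big[\tfrac12A^2\big((T^2-c)Y+T(1-c)X^2\big)+\big(\tfrac12K^2+T\tau\big)XAB+\tfrac12\tau B^2\big].
$$

Eliminating $A$ and $B$ and subtracting the potential energy yields the Lagrangian

$$
L=\frac{\langle\psi^2\rangle}{2}\Big(\frac{\dot X^2}{k\tanh kh}-\lambda(k)X^2\Big)+\Big[\frac{\dot Y^2}{2\tau}-\frac{\lambda Y^2}{2}+\mu_1Y\dot X^2+\mu_2X\dot X\dot Y+\frac{\mu_3}{2}X^2\dot X^2+\frac{Sc^2X^4}{8T}\Big], \tag{3.6}
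$$

$$
\mu_1=\frac{T^2+c}{2T^2},\qquad \mu_2=1-\frac{K^2}{2T\tau},\qquad \mu_3=\frac{1-K^2}{T}+\frac{K^4}{4T^2\tau}. \tag{3.7}
$$

With $X=\cos t$, the equation for $Y$ gives $Y=P+Q\cos2t$ and $B=R\sin2t$, where

$$
P=\frac{\mu_1}{2\lambda},\qquad Q=\frac{\tau(\mu_1-2\mu_2)}{2D},\qquad R=\frac{K^2}{4T\tau}-\frac{2Q}{\tau},\qquad D=4-\tau\lambda. \tag{3.8}
$$

Triad resonance is the case $D=0$. At $K=0$, conservation of volume requires $P=Q=R=0$, and $\mu_3=1/T$.

The nonlinear term in the equation for $X$ is

$$
\Big[2\mu_1\frac{d}{dt}(Y\dot X)+\mu_2X\ddot Y+\mu_3(X^2\ddot X+X\dot X^2)-\frac{Sc^2X^3}{2T}\Big]=[N_1\cos t+N_3\cos3t],
$$

with

$$
N_1=-2\mu_1P+(\mu_1-2\mu_2)Q-\frac{\mu_3}{2}-\frac{3Sc^2}{8T},\qquad N_3=-(3\mu_1+2\mu_2)Q-\frac{\mu_3}{2}-\frac{Sc^2}{8T}. \tag{3.9}
$$

Hence $X=\cos t+x_3\cos3t$, and

$$
k-k_c=-\frac{T[N_1]}{(1+n+2S)\langle\psi^2\rangle},\qquad x_3=\frac{T[N_3]}{8\langle\psi^2\rangle}. \tag{3.10}
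$$

For a single gravity wave, $N_1$ reproduces the frequency correction of Tadjbakhsh & Keller (1960), $\omega^2-1=(9T^{-4}-12T^{-2}-3-2T^2)a^2/16$.

By (3.5), the potential at the bottom is $-\alpha\psi\sin t+\beta\psi_2\sin2t$, apart from a third harmonic that does not contribute, where

$$
k\alpha=\frac{1+[C]/\langle\psi^2\rangle}{\sinh kh},\qquad C=\frac cT\Big(P-\frac Q2\Big)+\frac c8+\frac{K^2R}{4},\qquad \beta=\frac{R}{\cosh Kh}. \tag{3.11}
$$

We now turn to the bottom layer. Let $Z=(z+h)/\delta$, and shift time by a quarter period so that this potential reads $\alpha\psi\cos t-\beta\psi_2\sin2t$. The horizontal velocity $\mathbf v=U_1\nabla\psi+U_2\nabla\psi_2+\cdots$ obeys Prandtl's equations, with outer value $\mathbf V$.

At first order $U_1=\alpha\,\mathrm{Re}\{(1-E)e^{it}\}$, with $E=e^{-\xi}$ and $\xi=e^{i\pi/4}Z$. Let a hat denote the integral from $0$ to $Z$, and a superscript $\infty$ the outer limit. At second order

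$$
(\partial_t-\partial_Z^2)U_2=\partial_tU_2^\infty+\tfrac12c\big(U_1^2-(U_1^\infty)^2\big)-\tfrac12\hat U_1\partial_ZU_1 .
$$

The bounded solution that vanishes at the wall is $U_2=G_0+\mathrm{Re}(G_2e^{2it})$, where, with $E_2=e^{-\sqrt2\xi}$,

$$
\begin{aligned}
G_0&=\tfrac14\alpha^2\,\mathrm{Re}\big\{1+\tfrac12c-i\xi E-\big(1+2i(1+c)\big)E-\tfrac12c|E|^2\big\},\\
G_2&=i\beta(1-E_2)+\tfrac i4\alpha^2\big\{\xi E-(3-2c)E-\tfrac12(1-c)E^2+\tfrac12(7-5c)E_2\big\}.
\end{aligned} \tag{3.12}
$$

For $c=1$ the limit $G_0^\infty$ gives Rayleigh's slip velocity.

The steady slip $G_0^\infty\nabla\psi_2$ is a gradient, and we include it in $\mathbf V$. This changes only the odd part of the third order pressure, which has been shown not to contribute. The pressure force is then $\partial_t\mathbf V+\frac12\nabla|\mathbf V|^2$. In the mean energy equation of the layer, the work of the second term cancels the flux of kinetic energy through the edge, leaving

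$$
\mathcal D=\delta\Big\langle\partial_t\mathbf V\cdot\int_0^\infty(\mathbf v-\mathbf V)\,dZ\Big\rangle. \tag{3.13}
$$

This average is evaluated to fourth order in Appendix A. The result is

$$
\mathcal D=\frac{\delta}{2\sqrt2}\Big(k^2\alpha^2\langle\psi^2\rangle+\big[K^2(\sqrt2\beta^2+J_1\alpha^2\beta+J_2\alpha^4)\big]\Big), \tag{3.14}
$$

$$
J_1=\frac{14-9\sqrt2}{8}+\frac{16\sqrt2-13}{24}\,c,\qquad J_2=\frac{210\sqrt2-283+(319-185\sqrt2)c+(64+25\sqrt2)c^2}{960}.
$$

In the original time variable, the work term is $4\langle\zeta^2\cos2t\rangle=\langle\psi^2\rangle+[\frac14TN_3+4PQ]$. We insert this and (3.14) in (2.2), and expand $\sinh^{-2}kh$ using (3.10). This gives $\epsilon=[H]/\langle\psi^2\rangle$, with

$$
\boxed{\,H(K)=2C+K^2\Big(\sqrt2\beta^2\sinh^2h+J_1\beta+\frac{J_2}{\sinh^2h}\Big)-4PQ-\frac{TN_3}{4}+\frac{2hN_1}{1+n+2S}\,}. \tag{3.15}
$$

Comparison with (3.2) and (3.3) gives the coefficients of the amplitude equation,

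$$
\boxed{\,b_0=H(0)+\tfrac12H(2),\qquad b(\theta)=H(0)+H\big(2\cos\tfrac\theta2\big)+H\big(2\sin\tfrac\theta2\big)\,}. \tag{3.16}
$$

The error is $O(\delta)$ for fixed $h$, $S$ and $\theta$, provided that $D\neq0$ at the wavenumbers involved. For gravity waves $D>0$ on $0<K\le2$, so no angle is excluded.

## 4. Pattern selection and relation to experiments

Equation (3.1) is of gradient form. For a pattern with weights $w_m=a_m^2/\sum_la_l^2$, define

$$
\mathcal E=b_0\sum_mw_m^2+\sum_{m\ne l}b(\theta_{ml})w_mw_l. \tag{4.1}
$$

If $\mathcal E>0$, the Lyapunov function minimized over the overall amplitude equals $-\epsilon^2/4\mathcal E$, so the preferred pattern minimizes $\mathcal E$. Throughout this section we use the limiting coefficients (3.16).

We begin with stripes of gravity waves. Let $v=1/\sinh^2h$ and $\Lambda=h/\{T(1+n)\}$. For $S=0$ we have $H(0)=-\frac18-\Lambda$, and at $K=2$

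$$
P=\frac{1+T^2}{4T},\qquad Q=\frac{3-T^2}{4T^3},\qquad \beta=-\frac38v^2 .
$$

Substitution in (3.15) gives $b_0=p_1(v)+\Lambda p_2(v)$, where

$$
p_1=\frac{9\sqrt2}{32}v^3-\frac{127-22\sqrt2}{64}v^2-\frac{74-5\sqrt2}{48}v-\frac18,\qquad p_2=\frac18\Big(9v^2+6v-6-\frac2{1+v}\Big). \tag{4.2}
$$

Appendix B proves that $b_0$ has exactly one zero $h_c$, that it is negative for $h>h_c$, and that $b(\pi/2)<b_0$ for $h\le h_c$. Since $b_0\simeq0.46$ at $h=0.54$ and $b_0\simeq-0.13$ at $h=0.55$, the zero lies between these depths, at $h_c\simeq0.548$.

For $h>h_c$ the stripe branch is therefore subcritical: unstable standing waves exist below the linear threshold of the flat surface. For $h<h_c$ it is supercritical, but a perpendicular wave grows on it at the rate $\epsilon\{1-b(\pi/2)/b_0\}>0$. *At any finite depth $h\ne h_c$, stripes of gravity waves are unstable at onset when the viscosity is small enough.* Since they are the preferred pattern in a semi-infinite fluid, the limits $\nu\to0$ and $d\to\infty$ do not commute.

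Subcritical onset is not confined to gravity waves. For $h\to\infty$ and $S\ne\frac13$, the last term of (3.15) dominates, and

$$
b_0=\frac{2h}{1+2S}\Big(\frac1{4(1-3S)}-\frac1{2(1+3S)}-\frac14-\frac{9S}{16}\Big)+O(1). \tag{4.3}
$$

This is negative for $S\le\frac15$ and for $S>\frac13$. In these ranges a wave of finite amplitude must shorten to remain in resonance with the drive. A shorter wave reaches the bottom less strongly, and so needs a weaker drive.

We now consider shallow layers. Let $h\to0$ at a fixed Bond number $\mathrm{Bo}=\sigma/\rho gd^2<\frac13$, so that $S=\mathrm{Bo}\,h^2+O(h^4)$. Define

$$
\ell=2h\sqrt{1-3\,\mathrm{Bo}},\qquad D_0=4-K^2+\ell^2 .
$$

Uniformly in $0<K\le2$, expansion of (3.7) and (3.8) gives

$$
D=D_0\big(1+O(h^2)\big),\quad P=O(h^{-1}),\quad Q=O\big((hD_0)^{-1}\big),\quad \beta=-\frac{3}{2h^2D_0}+O(h^{-2}).
$$

In addition $\mu_1,\mu_2=O(h^{-2})$ and $\mu_3=O(h^{-3})$. Every term in (3.15) except the one in $\beta^2$ is thus $O(h^{-2}D_0^{-1})$, and

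$$
H(K)=\frac{9\sqrt2}{h^2D_0^2}+O\Big(\frac1{h^2D_0}\Big),\qquad H(0)=O(1). \tag{4.4}
$$

Nearly parallel waves force an almost resonant second harmonic, whose friction on the bottom saturates them.

Let $W(x)=(1+x^2)^{-2}$ and $\mathcal W(\theta)=\sum_{j\in\mathbb Z}W((\theta+j\pi)/\ell)$. At $K=K_+$ we have $D_0=4\sin^2(\theta/2)+\ell^2$, and at $K=K_-$ we have $D_0>2$. In units of $9\sqrt2/h^2\ell^4$, therefore,

$$
b_0=\tfrac12+O(\ell^2),\qquad b(\theta)=\mathcal W(\theta)+O\Big(\frac{\ell^2}{1+\theta^2/\ell^2}\Big).
$$

These errors are small for all patterns at once. Define

$$
\hat{\mathcal E}=\tfrac12\sum_mw_m^2+\sum_{m\ne l}\mathcal W(\theta_{ml})w_mw_l ,
$$

and divide the circle of directions into equal arcs of length between $\ell/2$ and $\ell$, carrying total weights $M_i$. Since $\mathcal W\ge\frac14$ within an arc, $\hat{\mathcal E}\ge\frac14\sum M_i^2$. The errors sum to at most $O(\ell^2)\sum_{i,j}M_iM_j/(1+|i-j|^2)=O(\ell^2)\sum M_i^2$, with $|i-j|$ the cyclic distance. Hence, uniformly over patterns,

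$$
\mathcal E=\frac{9\sqrt2}{h^2\ell^4}\,\hat{\mathcal E}\,\big(1+O(h^2)\big). \tag{4.5}
$$

In particular $\mathcal E>0$, so that in a sufficiently shallow layer all patterns bifurcate supercritically.

For a regular pattern of $N$ waves, $\hat{\mathcal E}=(\ell/\pi)\,e(N\ell)+O(\ell^4)$, where

$$
e(y)=\frac\pi y\Big(\sum_{j\in\mathbb Z}W(j\pi/y)-\frac12\Big)=\frac\pi2\Big(\coth y+\frac y{\sinh^2y}-\frac1y\Big).
$$

Its derivative is $e'=\pi(\chi-\frac12)/y^2$, with $\chi(y)=1-y^3\cosh y/\sinh^3y$. On $y\ge2$ the logarithmic derivative of $1-\chi$ is $3/y+\tanh y-3\coth y<0$, and $\chi(2)<\frac12$. Thus $e$ has a single minimum on this range, at the root of

$$
2y_*^3\cosh y_*=\sinh^3y_*,\qquad y_*\simeq2.324,\qquad e(y_*)\simeq1.068. \tag{4.6}
$$

To compare this value with arbitrary patterns, we take $y$ near $y_*$ and introduce

$$
\Pi(x)=W(x)\Big(1-(r_0+r_1x^2)\frac{\sin^2yx}{x^2}\Big),\qquad r_0=\frac{y\coth y}{\sinh^2y},\quad r_1=\frac{y\coth y-1}{\sinh^2y}. \tag{4.7}
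$$

Both constants are positive, so $\Pi\le W$, and $\Pi(0)=\chi(y)$. Appendix C shows that the Fourier transform $\tilde\Pi$ is non-negative, and that $\tilde\Pi(0)=e(y)-(\pi/y)(\frac12-\chi)$.

The periodic function

$$
\mathcal P(\theta)=\sum_j\Pi\Big(\frac{\theta+j\pi}{\ell}\Big)=\frac\ell\pi\sum_j\tilde\Pi(2j\ell)e^{2ij\theta}
$$

therefore has non-negative Fourier coefficients, and $\sum_{m,l}\mathcal P(\theta_{ml})w_mw_l\ge(\ell/\pi)\tilde\Pi(0)$. Since $\mathcal P\le\mathcal W$ and $\mathcal P(0)=\chi+O(\ell^4)$, every pattern satisfies

$$
\hat{\mathcal E}\ge\frac\ell\pi e(y)+\Big(\frac12-\chi(y)\Big)\Big(\sum_mw_m^2-\frac\ell y\Big)-O(\ell^4). \tag{4.8}
$$

At $y=y_*$ the second term vanishes. The regular pattern with $N$ nearest to $y_*/\ell$ attains this bound up to $O(\ell^3)$, because $e'(y_*)=0$. By (4.5), that pattern is optimal to relative order $h^2$, and the infimum over all patterns is

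$$
\inf\mathcal E=\frac{9\sqrt2\,e(y_*)}{\pi h^2\ell^3}\big(1+O(h^2)\big).
$$

The bound also fixes the number of waves. Take any pattern within a factor $1+O(h^2)$ of the infimum, and apply (4.8) with $y=y_*\pm\ell$. Since $e(y)\ge e(y_*)$ and $\chi'(y_*)>0$, the two inequalities give $\sum w_m^2=\ell/y_*+O(\ell^2)$. The effective number of waves, which equals $N$ when the amplitudes are equal, is thus

$$
\boxed{\,N_{\rm eff}=\Big(\sum_mw_m^2\Big)^{-1}=\frac{y_*}{2k_0d\sqrt{1-3\,\mathrm{Bo}}}+O(1),\qquad \frac{y_*}{2}\simeq1.162\,}. \tag{4.9}
$$

No pattern with a bounded number of waves remains preferred as $k_0d\to0$. This holds even without surface tension, when no triad is exactly resonant.

We finally consider where these predictions apply. The ratio of bulk to bottom damping is $2\sqrt2\,\delta\sinh2h$, and it must be small. For clean water 2 cm deep driven at 6.2 Hz, $h\simeq1$, $S\simeq0.02$, and the ratio is about 0.12. Equation (4.2) gives $b_0\simeq-1.57$ at this depth, so a subcritical onset should be observable in a container wide enough for sidewall friction to be negligible.

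Equation (4.9) requires in addition that the damping be small compared with the detuning of the second harmonic, or $\delta\ll h^3$. The shallow layers of Kudrolli & Gollub (1996) are too viscous to test it.

The results have the usual limitations of the method. Equation (3.16) is a matched asymptotic evaluation of the coefficients in the multiple scale expansion, and the limits are taken in the order $\epsilon\to0$, $\delta\to0$, $h\to0$. Long-wave modulations are not included. We have not shown that the minimizing pattern is exactly regular. Where the onset is subcritical, the final state lies beyond the cubic equation.

In summary, the cubic coefficients for weakly viscous Faraday waves at finite depth are given by (3.15) and (3.16). They imply that stripes of gravity waves are subcritical for $k_0d>0.548$ and unstable to a perpendicular wave at smaller depths. In shallow layers the preferred patterns contain a number of waves inversely proportional to the depth.

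## Appendix A. Dissipation in the Stokes layer

Projecting the third order layer equation on $\nabla\psi$ gives the advective term $[K^2\mathcal N]/\langle\psi^2\rangle$, with

$$
\mathcal N=\tfrac12U_1U_2+\tfrac12\hat U_1\partial_ZU_2-c\,\hat U_2\partial_ZU_1 .
$$

Here we have used $\langle\partial_i\psi\,\partial_j\psi\,\partial_i\partial_j\psi_2\rangle=[K^4/4]$ and $\langle\partial_i\psi\,\partial_j\psi_2\,\partial_i\partial_j\psi\rangle=[-cK^2/2]$.

The response to the third order outer flow is a linear Stokes layer, and is accounted for by the term $k^2\alpha^2$ in (3.14). The remainder is forced by $\mathcal N^\infty-\mathcal N$ and vanishes at the wall.

Let $F=1-E$. If $(i-\partial_Z^2)U=s$, with $U(0)=0$ and $U$ decaying, Green's identity gives $\int U\,dZ=-i\int Fs\,dZ$. The remaining part of (3.13) is therefore $\delta[K^2\mathcal J]$, where

$$
\mathcal J=\frac\alpha2\,\mathrm{Re}\int_0^\infty F\,(\mathcal N-\mathcal N^\infty)_1\,dZ-\beta\,\mathrm{Re}\int_0^\infty(G_2-i\beta)\,dZ. \tag{A1}
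$$

The subscript denotes the complex amplitude of the fundamental harmonic, so that

$$
\mathcal N_1=\alpha\Big(\tfrac12FG_0+\tfrac12\hat FG_0'-c\hat G_0F'+\tfrac14\bar FG_2+\tfrac14\bar{\hat F}G_2'-\tfrac12c\hat G_2\bar F'\Big).
$$

Integrating by parts, the first integral in (A1) becomes $\alpha(I_0+I_2)$, with

$$
I_0=-\tfrac12\int G_0\,\mathcal A\,dZ,\qquad \mathcal A=\xi E+(2c-1)E+(1-c)E^2,
$$

$$
I_2=\frac\beta{2\sqrt2}+\tfrac12\int G_2\,\mathcal B\,dZ,\qquad \mathcal B=\tfrac12(i-\xi)E-c\bar E+\tfrac12\big((1-i)c-i\big)|E|^2 .
$$

The required integrals of exponentials are listed below.

| $\varphi$ | $2^{-1/2}\int\varphi\,\mathrm{Re}\,\mathcal A\,dZ$ | $\varphi$ | $2^{-1/2}\,\mathrm{Im}\int\varphi\,\mathcal B\,dZ$ |
|---|---|---|---|
| $1$ | $(1+3c)/4$ | $1$ | $(1-3c)/4$ |
| $E\bar E$ | $1/25+2c/5$ | $E$ | $3/80-c/5$ |
| $\mathrm{Re}\,E$ | $11/240+31c/60$ | $E^2$ | $1/90-c/20$ |
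| $\mathrm{Re}(iE)$ | $23/240+13c/60$ | $E_2$ | $(3-2\sqrt2)/8+(\sqrt2-4)c/24$ |
| $\mathrm{Re}(-i\xi E)$ | $149(c-1)/1800$ | $\xi E$ | $11/200-31c/100$ |

With (3.12) they give

$$
\mathrm{Re}\,I_0=\frac{\sqrt2\,\alpha^2}{28800}(253+734c+930c^2),
$$

$$
\mathrm{Re}\,I_2=\beta\Big(\frac{5\sqrt2-4}{16}+\frac{7\sqrt2+1}{24}c\Big)-\frac{\sqrt2\,\alpha^2}{28800}\Big(4498-3150\sqrt2+(2775\sqrt2-4051)c-(30+375\sqrt2)c^2\Big),
$$

$$
\mathrm{Re}\int(G_2-i\beta)\,dZ=-\frac\beta2+\frac{\alpha^2}{32}\Big(14-9\sqrt2+(9\sqrt2-10)c\Big).
$$

Substitution in (A1) yields $2\sqrt2\,\mathcal J=\sqrt2\beta^2+J_1\alpha^2\beta+J_2\alpha^4$, which is (3.14). As a check, evaluating $\delta\langle\int|\partial_Z\mathbf v|^2dZ\rangle$ directly gives the same $J_1$ and $J_2$.

## Appendix B. Bounds for stripes of gravity waves

We have $1/\Lambda=T/h+1-T^2$. From $1\le h\coth h\le1+\frac13\sinh^2h$ and the convexity of $1/(1+x)$,

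$$
\tfrac12\le\Lambda\le\tfrac12+\frac1{3v}. \tag{B1}
$$

Differentiation gives $0\le d\Lambda/dh\le3T\Lambda^2$. Since $dv/dh=-2v/T$, it follows that $|d\Lambda/dv|\le3\Lambda^2/\{2v(1+v)\}$.

Suppose first that $v\le2.9$, so that $p_1<0$. If $p_2\le0$, then $b_0<0$. If $p_2>0$, (B1) gives

$$
b_0\le v\,(0.3978v^2-0.9357v-0.6443)-0.25<0 .
$$

Suppose next that $v\ge2.9$, so that $\Lambda<\frac58$. Then $p_1'>-0.05$, $\Lambda p_2'>3.6$, and $p_2|d\Lambda/dv|\le\frac{27}{16}\Lambda^2<0.66$. Hence $b_0$ increases with $v$, and it tends to $+\infty$. It has therefore exactly one zero, which lies in $v>2.9$.

It remains to bound $b(\pi/2)$ for $v\ge2.9$. At $K=\sqrt2$ put $r=\tau/T\le2$. Then (3.8) gives

$$
R=-\frac{v-2}{2(4-r)}<0,\qquad TQ=\frac{4-3rT^2}{4(4-r)}>0,
$$

and (3.15) reduces to

$$
H(\sqrt2)=R\Big(1-(1-rT^2)\big(2\Lambda-\tfrac14\big)\Big)-\big(\tfrac58-\Lambda\big)TQ-\tfrac12\Lambda T^2+2\Big(\frac{\sqrt2\beta^2}{v}+J_1\beta+J_2v\Big).
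$$

The first three terms are negative. At $c=0$ we have $J_1>0$ and $J_2<0.0146$, and also $-(v-2)/4\le\beta<0$. With $H(0)\le-\frac58$ this gives

$$
b(\pi/2)\le-\tfrac58+0.354\,\frac{(v-2)^2}{v}+0.059\,v .
$$

For $2.9\le v\le3.5$ the right side is negative, so $b(\pi/2)<b_0$ wherever $b_0\ge0$. For $v\ge3.5$ it is below $0.42v-0.62$, whereas (B1) gives

$$
b_0\ge0.397v^3-0.936v^2-1.02v-0.53>0.42v-0.62 .
$$

Thus $b(\pi/2)<b_0$ for all $h\le h_c$.

## Appendix C. Fourier transform of the auxiliary function

The constants in (4.7) make the second factor vanish to second order at $x=\pm i$. Hence $\Pi$ is entire, of exponential type $2y$, and $O(x^{-4})$ on the real axis. Its transform $\tilde\Pi(\omega)=\int\Pi e^{-i\omega x}dx$ is even, and vanishes for $|\omega|\ge2y$.

Poisson summation on the points $j\pi/y$, at which $\Pi=W$ except for $j=0$, gives

$$
\tilde\Pi(0)=\frac\pi y\Big(\chi+\sum_{j\ne0}W(j\pi/y)\Big)=e(y)-\frac\pi y\Big(\frac12-\chi\Big).
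$$

This is positive for $y$ near $y_*$.

For $0\le\omega\le2y$, move the contour to $\mathrm{Im}\,x=-2$ and write $\sin^2yx$ in exponentials. All terms except the one containing $e^{2iyx}$ can be closed downwards, and give zero. With $s=2y-\omega$, the residues of the remaining term at $0$ and $\pm i$ give

$$
\begin{aligned}
\tilde\Pi(\omega)&=\frac\pi4\Big(r_1(s\cosh s-\sinh s)-r_0(s\cosh s-3\sinh s+2s)\Big)\\
&=\frac\pi2\sum_{j\ge1}\big(r_0-(r_0-r_1)j\big)\frac{s^{2j+1}}{(2j+1)!}.
\end{aligned}
$$

The coefficients change sign once, from positive to negative. The series is therefore positive up to a single zero in $s>0$, and negative beyond it. It is positive at $s=2y$, where $\omega=0$, and hence on all of $0<s\le2y$. This proves that $\tilde\Pi\ge0$.
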